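\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak q}
\newcommand{\ml}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pl}{\mathrm{pl}}

\begin{document}

\title{Natural operations on open-closed Hochschild cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any commutative ring, the operad of all natural operations on the Hochschild complex of an open-closed homotopy algebra is quasi-isomorphic to the chains of the little disks operad. This settles Yuan's open-closed Deligne conjecture and shows that it is optimal. We also classify the natural $G_\infty$ structures in characteristic zero, and answer Yuan's question on an open-closed homotopy algebra structure on cochains.
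\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Operations on the cohomology of a deformation complex usually come from a richer structure on its cochains. For an associative or $A_\infty$ algebra $A$, the Gerstenhaber algebra structure on Hochschild cohomology \cite{Ger63} is induced by an action of the chains of the little disks operad on $C^\bullet(A,A)$. This is Deligne's conjecture, proved in \cite{Tam98,KS00,MS02} and elsewhere. For associative algebras, Batanin and Markl \cite{BM14} proved a converse: the operad of \emph{all} natural operations on $C^\bullet(A,A)$ has the homotopy type of these chains. Do the two statements survive when $A$ is coupled to closed strings? We show that both do.

An \emph{open-closed homotopy algebra} (OCHA), in the sense of Kajiura and Stasheff \cite{KaS06}, consists of an $L_\infty$ algebra $(B,\ml)$ and maps $\q_{\ell,k}:B^{\wedge\ell}\otimes A^{\otimes k}\to A$ through which $B$ deforms an $A_\infty$ structure on $A$. Yuan \cite[Theorem 1.1]{Yua24} constructed a differential $\delta$ on
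\[
C^{\bullet,\bullet}(B;A,A)=\prod_{(\ell,k)\neq(0,0)}\Hom(B^{\wedge\ell}\otimes A^{\otimes k},A)
\]
and proved that its cohomology is a Gerstenhaber algebra. He conjectured that the complex itself is a $G_\infty$ algebra \cite[Conjecture 1.3]{Yua24}. Since then, Yuan \cite{Yua25} has treated BV structures for cyclic unital OCHAs, and Yu \cite{Yu26} has constructed a calculus for unital OCHAs. Both structures live on (co)homology, and we know of no earlier proof of the conjecture.

Let $\Nat$ be the dg operad of all natural operations on $C^{\bullet,\bullet}(B;A,A)$. Its elements are the multilinear formulas that can be built from cochains, the structure maps and permutations of inputs (Definition \ref{nat_defn}). Let $\Br$ be the braces operad of Kontsevich and Soibelman, a chain model of the little disks operad. Our main theorem is as follows.

\begin{thm}\label{main_thm}
Over any commutative ring $\Bbbk$, the open-closed braces define a quasi-isomorphism of dg operads
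\[
\Br\longrightarrow\Nat.
\]
Consequently:
\begin{enumerate}
\item for every OCHA, a chain model of the little disks operad acts on $C^{\bullet,\bullet}(B;A,A)$ and induces Yuan's Gerstenhaber structure on cohomology;
\item the cohomology of $\Nat$ is the Gerstenhaber operad. Thus every natural operation commuting with $\delta$ is naturally homotopic to an expression in the product and the bracket.
\end{enumerate}
\end{thm}

By a \emph{natural $G_\infty$ structure} we mean a morphism from the minimal resolution $G_\infty$ of the Gerstenhaber operad to $\Nat$ that induces Yuan's product and bracket.

\begin{cor}\label{main_cor}
Over a field $\Bbbk$ of characteristic zero, natural $G_\infty$ structures exist. In particular, \cite[Conjecture 1.3]{Yua24} holds. Their homotopy classes form a torsor under the Grothendieck--Teichm\"uller group $\mathrm{GRT}_1(\Bbbk)$.
\end{cor}

The existence of the action is the short part of the theorem. An OCHA is a Maurer--Cartan element, with curvature, in a convolution operad. The known mechanism behind Deligne's conjecture \cite{GV95,KS00,DW15,War16} then applies.

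The substance is that $\Br\to\Nat$ is a quasi-isomorphism. The operad $\Nat$ is far larger than $\Br$. One may rescale each component $D_{\ell,k}$ of a cochain separately, permute its open inputs, or feed it arbitrary iterated brackets of closed inputs. One may also turn closed inputs into open ones using the maps $\q_{\ell,0}$. The closed inputs are not covered by \cite{BM14}, and in positive characteristic they bring in symmetric group invariants, which are not exact.

We remove the extra operations in three steps. An equivariant contraction first eliminates the $L_\infty$ brackets, and a second argument eliminates permutations of open inputs. The last step uses the curvature $\q_{\bullet,0}$ to cancel every remaining tree that is not a brace. The notion of natural operation follows \cite{Mar07,BM14}, and the second step adapts the idea in \cite{BM14} that permutations do not change the homotopy type.

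The same formalism answers the question raised in \cite[\S4.3]{Yua24}. Write $\tilde C^\bullet(B,B)=\prod_{\ell\geq1}\Hom(B^{\wedge\ell},B)$.

\begin{prop}\label{higher_prop}
For every OCHA, the pair $\big(\tilde C^\bullet(B,B),\,C^{\bullet,\bullet}(B;A,A)\big)$ carries a natural OCHA structure $(L,Q)$. Its $A_\infty$ part $\{Q_{0,k}\}$ is the structure $M$ of \cite[Proposition 1.2]{Yua24}.
\end{prop}

Our operations use no units, pairings or traces. We do not address the lifts of the structures in \cite{Yua25,Yu26} to operad actions on chains.

\section{Preliminaries}

Throughout, $\Bbbk$ is a commutative ring and differentials have degree $1$. We use the shifted degrees of \cite{Yua24} and the Koszul sign rule. We suppress the resulting operadic suspension, so the usual little disks operad acts on cochains graded by $|D|+1$. Products of graded modules are taken degree by degree.

Trees have their root at the bottom. A \emph{leg} is an input to which no vertex is attached. The \emph{arity} of a vertex counts all of its inputs.

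\subsection{OCHAs in an operad}
Let $P$ be a dg operad with two colors, closed and open, and with differential $d$. Write $P(\ell)$ for the operations with $\ell$ closed inputs and a closed output. Write $P(\ell,k)$ for those with $\ell$ closed inputs, $k$ open inputs and an open output. Put
\[
\tilde C(P)=\prod_{\ell\geq1}P(\ell)^{S_\ell},\qquad C(P)=\prod_{(\ell,k)\neq(0,0)}P(\ell,k)^{S_\ell}.
\]
For the endomorphism operad $\End_{B,A}$, these are $\tilde C^\bullet(B,B)$ and $C^{\bullet,\bullet}(B;A,A)$.

For $X\in\tilde C(P)\oplus C(P)$, $K_i\in\tilde C(P)$ and $D_j\in C(P)$, we define $X\langle K_1,\dots,K_a\rangle\{D_1,\dots,D_b\}$ by
\[
\sum\pm X\big(K_1(y_{J_1}),\dots,K_a(y_{J_a}),y_{J_0};\ x_1,\dots,D_1(y_{L_1};\dots),\dots,D_b(y_{L_b};\dots),\dots,x_k\big).
\]
The sum runs over all distributions of the closed inputs among $J_0,\dots,J_a,L_1,\dots,L_b$, and over all placements of the $D_j$ that keep them and the open inputs in order. It is zero if $X\in\tilde C(P)$ and $b>0$. This combines the symmetric braces of \cite{LM05} with the open-closed braces of \cite{Yua24}. Set
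\[
X\star(K+D)=X\langle K\rangle+X\{D\},\qquad [X,Y]=X\star Y-(-1)^{|X||Y|}Y\star X.
\]
The associator $(X\star Y)\star Z-X\star(Y\star Z)$ consists of the terms in which both $Y$ and $Z$ are inserted directly into $X$. It is graded symmetric in $Y$ and $Z$. If $Y=Z$ is odd, its terms cancel in pairs, in any characteristic. Hence, for odd $\mu$,
\begin{equation}\label{prelie_eq}
(X\star\mu)\star\mu=X\star(\mu\star\mu),\qquad[\mu,[\mu,X]]=[\mu\star\mu,X].
\end{equation}

An \emph{OCHA in $P$} is an element $\mu=\ml+\q\in\tilde C(P)\oplus C(P)$ of degree one with $\ml_1=0$, $\q_{0,1}=0$ and $d\mu+\mu\star\mu=0$. By \eqref{prelie_eq}, the operator $\delta=d+[\mu,-]$ is a differential on $C(P)$. Explicitly,
\[
\delta D=dD+\q\{D\}-(-1)^{|D|}\big(D\{\q\}+D\langle\ml\rangle\big).
\]
For $P=\End_{B,A}$ these are the definitions of \cite{Yua24}, with two changes of notation. We have replaced $\ml$ by $-\ml$, and we have absorbed $\ml_1$ and $\q_{0,1}$ into $d$.

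The modules $\Conv(P)(k)=\prod_{\ell\geq0}P(\ell,k)^{S_\ell}$ form a one-colored operad. Its composition $D\circ_iE$ inserts $E$ into the $i$-th open input of $D$ and distributes the closed inputs in all ways. Its braces are the open-closed braces.

\begin{lem}\label{conv_lem}
Given an OCHA in $P$, the operator $\partial D=dD-(-1)^{|D|}D\langle\ml\rangle$ makes $\Conv(P)$ a dg operad. Moreover,
\[
\partial\q=-\q\{\q\},\qquad\delta=\partial+[\q,-].
\]
\end{lem}

\begin{proof}
An $\ml$ inserted into $D\circ_iE$ lands in either $D$ or $E$, so
\[
(D\circ_iE)\langle\ml\rangle=(-1)^{|E|}D\langle\ml\rangle\circ_iE+D\circ_iE\langle\ml\rangle;
\]
compare \cite[Lemma 3.3]{Yua24}. Thus $\partial$ is a derivation. By \eqref{prelie_eq}, $\partial^2D=-D\langle d\ml+\ml\langle\ml\rangle\rangle=0$. The two displayed formulas restate the definitions.
\end{proof}

\subsection{Two criteria for acyclicity}
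To \emph{filter by} an integer-valued function $w$ on trees means to use the decreasing filtration by the conditions $w\geq p$. We do so only when the differential does not decrease $w$ and, in each degree, $w$ is bounded below and the filtration is complete. Completeness will hold because, in each degree, $w$ is either bounded or comparable to the number of legs. The terms that preserve $w$ form the \emph{leading differential}.

\begin{lem}\label{criteria_lem}
\begin{enumerate}
\item A filtered chain map that is a quasi-isomorphism for the leading differentials is a quasi-isomorphism. In particular, a complex with acyclic leading differential is acyclic.
\item Suppose a complex is $X\oplus Y$ as a graded module, $Y$ is a subcomplex, and the component $f:X\to Y$ of the differential is bijective. Then the complex is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), a cocycle of the mapping cone is a coboundary modulo higher filtration. Iterate this and use completeness. In (2), the map $f^{-1}$, extended by zero on $X$, is a contracting homotopy.
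\end{proof}

A \emph{cube} is a complex with basis the subsets of a finite set, whose differential adds one element in all possible ways with coefficients $\pm1$. If the set is nonempty, the cube is acyclic: in (2), let $Y$ be spanned by the subsets containing a fixed element.

\section{Natural operations and open-closed braces}

\subsection{Natural operations}
Let $F_n$ be the free two-colored operad on the generators
\[
\ml_\ell\quad(\ell\geq2),\qquad\q_{\ell,k}\quad(2\ell+k\geq2),\qquad D^i_{\ell,k}\quad(1\leq i\leq n,\ (\ell,k)\neq(0,0)),
\]
of degrees $1$, $1$ and $0$. Each generator is symmetric in its closed inputs and has no other symmetry. We set
\[
d\mu=-\mu\star\mu,\qquad dD^i=-[\mu,D^i],\qquad\text{where }\mu=\ml+\q.
\]
Then $d^2=0$ by \eqref{prelie_eq}. Thus $F_n$ is the universal operad containing an OCHA and $n$ Hochschild cocycles.

Up to sign, $F_n(\ell,k)$ has a basis of trees with labeled legs. The \emph{open vertices} of such a tree, namely those of type $\q$ or $D^i$, form a planar tree. The closed inputs of each open vertex carry an unordered forest of $\ml$-vertices and closed legs. The open legs may be labeled in any order.

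\begin{defn}\label{nat_defn}
The complex $\Nat(n)$ of \emph{natural $n$-ary operations} is the subcomplex of $(C(F_n),\delta)$ formed by the trees with exactly one vertex of type $D^i$ for each $i$.
\end{defn}

We call such trees \emph{multilinear}. A multilinear tree of degree $p$ has $p+n$ vertices, so there are finitely many of them for fixed $p,\ell,k$.

Given an OCHA in $P$ and $E_1,\dots,E_n\in C(P)$, an element $\Phi\in\Nat(n)$ gives $\Phi(E_1,\dots,E_n)\in C(P)$ by substituting $E_i$ for $D^i$. Since $dE_i=-[\mu,E_i]+\delta E_i$, we have
\[
\delta\big(\Phi(E_1,\dots,E_n)\big)=(\delta\Phi)(E_1,\dots,E_n)+\sum_i(-1)^{|\Phi|+|E_1|+\dots+|E_{i-1}|}\Phi(E_1,\dots,\delta E_i,\dots,E_n).
\]
Substitution therefore makes $\Nat$ a dg operad, and makes every $C(P)$ an algebra over it.

\begin{rmk}
The definition can be stated without formulas. Consider maps $C^0(P)^n\to C^p(P)$ that are additive in each variable and natural in the pair $(P,\mu)$, with differentials forgotten. By the Yoneda lemma, such a map is given by an element of $C^p(F_n)$. Substituting a sum of two new generators for $D^i$ shows that additivity holds exactly when every tree has one vertex $D^i$. So these maps are precisely the elements of $\Nat(n)$ of degree $p$.
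\end{rmk}

\subsection{The braces operad}
The module $\Br(n)$ is spanned by planar trees without legs. Such a tree has one vertex $D^i$ of degree $0$ and arbitrary arity for each $1\leq i\leq n$. It also has any number of vertices $\q$ of degree $1$ and arity at least two. In particular, $\Br(0)=0$. We read a tree as an iterated brace, such as $\q\{D^1\{D^3\},D^2\}$.

Composition is substitution, followed by expansion with the brace relation. The differential is $\partial+[\q,-]$, where $\partial$ is the derivation of the braces determined by
\begin{equation}\label{universal_eq}
\partial\q=-\q\{\q\},\qquad\partial D^i=-[\q,D^i].
\end{equation}
The terms containing a $\q$ of arity less than two cancel. This is the minimal operad of \cite{KS00}, presented as in \cite{DW15}. We use the following known result. Its integral form is in \cite{KSw10}; see also \cite{MS02}.

\begin{thm}[Kontsevich--Soibelman, Kaufmann--Schwell]\label{KS_thm}
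Over $\mathbb Z$, and hence over $\Bbbk$, the operad $\Br$ is connected by quasi-isomorphisms of dg operads to the singular chains of the little disks operad without its arity zero part. Its cohomology is the Gerstenhaber operad, generated by the classes of $[D^1,D^2]$ and $\q\{D^1,D^2\}$.
\end{thm}

\begin{prop}\label{action_prop}
Evaluating iterated braces in $C(F_n)$ defines a morphism of dg operads $\Br\to\Nat$.
\end{prop}

\begin{proof}
The braces of the operad $\Conv(F_n)$ satisfy the brace relation \cite{GV95}, and they preserve $C(F_n)$. By Lemma \ref{conv_lem}, $\partial$ is a derivation of these braces, the equations \eqref{universal_eq} hold, and $\delta=\partial+[\q,-]$. So evaluation is a chain map. Composition is substitution on both sides.
\end{proof}

\subsection{Higher structures}
In this subsection only, we put $\ml_1$ and $\q_{0,1}$ back into $\mu$, so that $\mu\star\mu=0$ and $\delta=[\mu,-]$. Write $\mathbb B=\tilde C^\bullet(B,B)$ and $\mathbb A=C^{\bullet,\bullet}(B;A,A)$. For $X,Z\in\mathbb B\oplus\mathbb A$ and $a+b\geq1$, put
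\[
X^\sharp(K_1,\dots,K_a;D_1,\dots,D_b)=X\langle K_1,\dots,K_a\rangle\{D_1,\dots,D_b\},\qquad\rho(Z)=-(-1)^{|Z|}Z\star\mu.
\]
Both $X^\sharp$ and $\rho$ are cochains on the pair $(\mathbb B,\mathbb A)$. Define
\[
L+Q=\mu^\sharp+\rho.
\]
Then $Q_{0,1}=\delta$, and $Q_{0,k}(D_1,\dots,D_k)=\q\{D_1,\dots,D_k\}$ for $k\geq2$. So $Q_{0,k}=M_k$. The closed part $L$ is the one proposed in \cite[\S4.3]{Yua24}. The proof below extends Getzler's argument \cite[Proposition 1.7]{Get93}.

\begin{proof}[Proof of Proposition \ref{higher_prop}]
We evaluate $(L+Q)\star(L+Q)$ on a nonempty list $\mathbf Z$ of arguments. After multiplying them by auxiliary graded scalars, we may assume that they have degree zero. Let $\Sigma$ be the sum of the values of $\mu^\sharp$ on the lists obtained from $\mathbf Z$ by adding either $\ml$ as a closed argument, or $\q$ as an open argument in any position.

In $(\mu\star\mu)^\sharp(\mathbf Z)=0$, the inner $\mu$ receives either some of the arguments or none. Therefore
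\[
(\mu^\sharp\star\mu^\sharp)(\mathbf Z)+\Sigma=0.
\]
In $\mu^\sharp(\mathbf Z)\star\mu$, the last $\mu$ is inserted either into the outer $\mu$ or into an argument. Thus $\mu^\sharp(\mathbf Z)\star\mu=\Sigma+\sum_i\mu^\sharp(\dots,Z_i\star\mu,\dots)$, which says
\[
(\rho\star\mu^\sharp+\mu^\sharp\star\rho)(\mathbf Z)=\Sigma.
\]
Finally, $\rho\star\rho=0$ by \eqref{prelie_eq}. The sum of these three identities is the OCHA equation.
\end{proof}

\section{Cohomology of the natural operations}

Fix $n\geq0$. We will factor the map of Proposition \ref{action_prop} as
\begin{equation}\label{factor_eq}
\Br(n)\longrightarrow R^{\pl}\hookrightarrow R\xrightarrow{\ \varphi\ }\Nat(n)
\end{equation}
and show that each arrow is a quasi-isomorphism, starting from the right.

The complex $R$ consists of the formulas that only distinguish between having no closed inputs and having some. Let $G^{\pl}$ be the free nonsymmetric operad on the \emph{barred} and \emph{marked} generators
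\[
\bar\q_k\ \ (k\geq2),\quad\bar D^i_k\ \ (k\geq1);\qquad\q^+_k\ \ (k\geq0),\quad D^{i+}_k\ \ (k\geq0).
\]
Here $k$ is the arity, the $\q$'s have degree one, and the $D$'s have degree zero. Put $\q=\bar\q+\q^+$ and $D^i=\bar D^i+D^{i+}$. Define a differential $\partial$ by requiring \eqref{universal_eq} both for $(\bar\q,\bar D^i)$ and for $(\q,D^i)$. On marked generators this gives
\begin{equation}\label{marked_eq}
\partial\q^+=-[\bar\q,\q^+]-\q^+\{\q^+\},\qquad\partial D^{i+}=-[\bar\q,D^{i+}]-[\q^+,\bar D^i]-[\q^+,D^{i+}].
\end{equation}
Let $G(k)=G^{\pl}(k)\otimes\Bbbk[S_k]$ be the associated symmetric operad. We define $R$ and $R^{\pl}$ as the multilinear parts of $\prod_{k\geq0}G(k)$ and $\prod_{k\geq0}G^{\pl}(k)$, with differential $\delta=\partial+[\q,-]$.

The elements with $\ell=0$ form a dg suboperad of $\Conv(F_n)$. Together with Lemma \ref{conv_lem}, this shows that
\[
\bar\q_k\mapsto\q_{0,k},\qquad\bar D^i_k\mapsto D^i_{0,k},\qquad\q^+_k\mapsto\sum_{\ell\geq1}\q_{\ell,k},\qquad D^{i+}_k\mapsto\sum_{\ell\geq1}D^i_{\ell,k}
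\]
defines a morphism of dg operads $G\to\Conv(F_n)$. It induces $\varphi$. No component of type $(0,0)$ occurs, because a tree without legs has a nullary, hence marked, vertex. The first arrow of \eqref{factor_eq} evaluates iterated braces, as in Proposition \ref{action_prop}.

\subsection{Closed string inputs}

\begin{prop}\label{closed_prop}
The map $\varphi:R\to\Nat(n)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Filter $\Nat(n)$ by $2\ell+k$. Filter $R$ by $2p+k$, where $p$ is the number of marked vertices. The map $\varphi$ respects these filtrations. The operators $[\mu,-]$ on $\Nat(n)$ and $[\q,-]$ on $R$ strictly raise them. In particular, the associated graded of $\Nat(n)$ consists of the complexes $(F^{S_\ell},d)$, where $F$ is the multilinear part of $F_n(\ell,k)$.

Let $F'\subset F$ be spanned by the trees in which each open vertex carries at most one closed leg in its forest. These trees have no $\ml$-vertices, and $F'$ is a subcomplex. The group $S_\ell$ permutes its basis freely. The leading part of $\varphi$ attaches one closed leg to each marked vertex and sums over all labelings of these legs. It therefore identifies the associated graded of $R$ with the complexes $(F')^{S_\ell}$. It remains to show that $(F')^{S_\ell}\hookrightarrow F^{S_\ell}$ is a quasi-isomorphism.

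Filter by the number of open vertices, which is $S_\ell$-invariant. The leading differential acts only on the forests. It splits an $\ml$-vertex, or it joins at least two components of a forest by a new $\ml$-vertex. It preserves the planar tree of open vertices and the set of closed legs in each forest. Hence $F=F'\oplus F''$ as complexes with $S_\ell$-action, where in $F''$ some forest has at least two legs.

For a tree in $F''$, consider the first such forest in the planar order of the open vertices. Let $X$ be spanned by the trees for which this forest has at least two components, and $Y$ by those for which it has one. Then $Y$ is a subcomplex. The component $X\to Y$ of the differential joins all components of the forest by one new vertex. This map is $S_\ell$-equivariant and bijective, since it is undone up to sign by deleting that vertex. So $X^{S_\ell}\to Y^{S_\ell}$ is also bijective, and $(F'')^{S_\ell}$ is acyclic by Lemma \ref{criteria_lem}.
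\end{proof}

\subsection{A key lemma}
The next lemma says that homotopy derivations resolve strict derivations. For one derivation over a field, this is the Koszul property studied by Loday \cite{Lod10}. We give a direct proof over $\Bbbk$.

Let $H$ be the free nonsymmetric operad on generators $\m_k$ ($k\geq2$) of degree one and finitely many families $E^\alpha_k$ ($k\geq1$). The degree of $E^\alpha_k$ depends only on $\alpha$. Set $\partial\m=-\m\{\m\}$ and $\partial E^\alpha=-[\m,E^\alpha]$.

Let $\overline H$ be the quotient of $H$ by the $\m_k$ with $k\geq3$, the $E^\alpha_k$ with $k\geq2$, and their differentials. After undoing the shift, $\overline H$ is the operad of associative algebras with graded derivations $E^\alpha_1$.

\begin{lem}\label{key_lem}
The projection $H\to\overline H$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Fix the number $k$ of legs and the number of $E^\alpha$-vertices for each $\alpha$. This gives a complex of finite rank. A tree has at most $k-1$ vertices of type $\m$, with equality exactly when every $\m$ is binary and every $E^\alpha$ is unary. So $\overline H$ is the cohomology in the top degree, and we must show that the other cohomology vanishes.

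First filter by minus the sum, over all $E$-vertices, of the number of legs above that vertex. This discards the splittings $E\mapsto\m\circ_iE$ and keeps all others.

Next filter by the sum, over all legs, of the number of non-leftmost inputs on the path from that leg to the root. A splitting $V\mapsto V'\circ_i\m$ preserves this number if $i=1$ and raises it if $i>1$. The leading differential now consists of the splittings $V\mapsto V'\circ_1\m$, where $V$ and $V'$ have the same type.

Cut each tree into maximal strings $V,\m,\dots,\m$, in which every $\m$ is attached to the leftmost input of the preceding vertex. The leading differential preserves the tree obtained by contracting each string and remembering the type of its base $V$.

Consider a string with $c+1$ inputs, and record for each of its vertices the arity minus one. If the base has type $\m$, this is an ordered decomposition of $c$ into positive parts, or equivalently a subset of $\{1,\dots,c-1\}$. If the base has type $E$, the first part may be zero, and we obtain a subset of $\{0,\dots,c-1\}$. The differential adds one element to one of these subsets.

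Each contracted tree therefore spans a cube. This cube is acyclic unless every string is a single binary $\m$ or a single unary $E$. The exceptional trees lie in the top degree, and the lemma follows.
\end{proof}

\subsection{Permutations of open string inputs}

\begin{prop}\label{perm_prop}
The complex $R/R^{\pl}$ is acyclic.
\end{prop}

\begin{proof}
The quotient is spanned by the trees whose leg labels, read from left to right, form a permutation $\sigma\neq\mathrm{id}$. Filter by the number of $\q^+$-vertices plus the number of nullary vertices. By \eqref{marked_eq}, the leading differential is $\partial'+[\bar\q,-]$, where $\partial'$ is as follows. It vanishes on the nullary generators. On the others it is the differential of Lemma \ref{key_lem}, with $\m=\bar\q$ and with the families $E^\alpha$ being the positive arity parts of $\q^+$, $\bar D^i$ and $D^{i+}$.

A tree with nullary vertices is a tree of $H$ with constants placed on some of its legs. So Lemma \ref{key_lem} lets us replace $H$ by $\overline H$. Indeed, the projection is a quasi-isomorphism for each number $k$ of legs, and we may filter by $k$.

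After undoing the shift, the resulting complex consists of expressions $f(x_1,\dots,x_k)$ in a free associative algebra with derivations and constants. Each variable occurs once, and the variables occur in an order $\sigma\neq\mathrm{id}$. Up to a sign depending only on $k$ and the degree of $f$, the differential is the Hochschild differential $\sum_{j=0}^{k+1}(-1)^jd^j$, where
\begin{gather*}
d^0f=x_1f(x_2,\dots,x_{k+1}),\qquad d^{k+1}f=f(x_1,\dots,x_k)x_{k+1},\\
d^jf=f(x_1,\dots,x_jx_{j+1},\dots,x_{k+1})\qquad(1\leq j\leq k).
\end{gather*}
It is homogeneous in $k$, so we may take $k$ as the degree.

Let $a$ be the first position with $\sigma(a)\neq a$. The \emph{run} of $\sigma$ is the maximal sequence of consecutive entries $a,a+1,\dots,a+s-1$ beginning with the entry $a$. Constants play no role in this definition. For $a\leq j\leq a+s-1$, the map $d^j$ lengthens the run by one. Every other $d^j$ keeps its length and adds a variable outside it. For $d^{k+1}$ this uses $\sigma\neq\mathrm{id}$: a run ending with the entry $k$ in the last position would force $\sigma=\mathrm{id}$.

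Filter by the number $k-s$ of variables outside the run. The leading differential is
\[
b=\sum_{j=a}^{a+s-1}(-1)^jd^j.
\]
Let $\epsilon f$ be obtained by setting $x_a=1$ and renumbering the variables, with the rule that derivations annihilate $1$. Define $hf=(-1)^a\epsilon f$ if $s\geq2$, and $hf=0$ if $s=1$. For $s\geq2$, the map $h$ shortens the run and preserves $a$ and $k-s$. We have $\epsilon d^a=\mathrm{id}$, and $\epsilon d^j=d^{j-1}\epsilon$ for $a<j\leq a+s-1$. Hence $hb+bh=\mathrm{id}$, and Lemma \ref{criteria_lem} completes the proof.
\end{proof}

\subsection{Planar trees}

\begin{prop}\label{planar_prop}
The map $\Br(n)\to R^{\pl}$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Replace the marked generators of $G^{\pl}$ by $\q_k$ and $D^i_k$ ($k\geq0$), which we call \emph{unbarred}. This is an invertible change of free generators. Now $\partial$ splits a barred vertex into two barred vertices, and an unbarred vertex into two unbarred ones. The rest of $\delta T$ is $\q\{T\}-(-1)^{|T|}T\{\q\}$. It attaches an unbarred $\q_k$ either below the root or at a leg.

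Let $W\subset R^{\pl}$ consist of the trees that contain a leg, a barred vertex, a $\q_0$ or a $\q_1$. Let $W_0\subset W$ consist of those that contain a leg or a $\q_0$. Both are subcomplexes by the description of $\delta$ just given.

The image of a tree of $\Br(n)$ is that same tree plus trees with legs. Hence the composite $\Br(n)\to R^{\pl}/W$ is a bijection on bases, and so an isomorphism of complexes. It suffices to prove that $W_0$ and $W/W_0$ are acyclic.

\smallskip
\emph{The complex $W_0$.} Filter by the number of legs plus the number of vertices. Every term of $\delta$ adds one vertex. The only terms that remove a leg are those which put $\q_0$ on it, so these form the leading differential. Group together the trees that agree after every $\q_0$ is replaced by a leg. Each group spans a cube on a nonempty set. Thus $W_0$ is acyclic.

\smallskip
\emph{The complex $W/W_0$.} Write $u=\q_1$, and filter by the number of vertices other than $u$. The leading differential adds one $u$. It consists of the map $T\mapsto u\circ T$ and the derivation that vanishes on barred vertices and satisfies
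\[
u\mapsto-u\circ u,\qquad V\mapsto-u\circ V+(-1)^{|V|}\sum_iV\circ_iu\quad\text{for unbarred }V\neq u.
\]
It preserves the \emph{reduced tree}, obtained by erasing all $u$'s. A basis element is a reduced tree together with a number $j\geq0$ of $u$'s on each edge, including the root edge.

Fix an edge. Put $\alpha=1$ if its lower end is the root or an unbarred vertex, and $\alpha=0$ otherwise. Put $\beta=1$ if its upper end is unbarred, and $\beta=0$ otherwise. Three kinds of terms change $j$ to $j+1$ on this edge. They come from the lower end, the string of $u$'s, and the upper end. Up to a common sign, their total coefficient is
\begin{equation}\label{edge_eq}
\alpha-\sum_{i=0}^{j-1}(-1)^i-(-1)^j\beta=
\begin{cases}\alpha-\beta&\text{if $j$ is even},\\ \alpha+\beta-1&\text{if $j$ is odd}.\end{cases}
\end{equation}

Suppose the reduced tree has a barred vertex. Choose one nearest to the root. The edge below it has $(\alpha,\beta)=(1,0)$, so \eqref{edge_eq} is $1$ for even $j$ and $0$ for odd $j$. Lemma \ref{criteria_lem}(2) applies, with $X$ and $Y$ spanned by the trees with even and odd $j$ on this edge.

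Suppose there is no barred vertex. Then all edges have $(\alpha,\beta)=(1,1)$, so \eqref{edge_eq} is $0$ for even $j$ and $1$ for odd $j$. In particular, the set of edges with $j>0$ is preserved. This set is nonempty because the tree belongs to $W$. Choose its first edge, and apply Lemma \ref{criteria_lem}(2) with $X$ given by odd $j$ and $Y$ by even $j>0$.

In both cases the leading differential is acyclic, and hence so is $W/W_0$.
\end{proof}

\begin{rmk}
One may allow cochains, but not $\q$, to have a component of type $(0,0)$. This adds the generators $D^i_{0,0}$ to $F_n$ and $\bar D^i_0$ to $G$. The three propositions of this section and their proofs are unchanged. So Theorem \ref{main_thm} also holds for this larger complex.
\end{rmk}

\section{Homotopy Gerstenhaber algebra structure}

We now assemble the results.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Proposition \ref{action_prop} gives the morphism $\Br\to\Nat$. In each arity it is the composite \eqref{factor_eq}, whose arrows are quasi-isomorphisms by Propositions \ref{planar_prop}, \ref{perm_prop} and \ref{closed_prop}.

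The operad $\Nat$ acts on $C^{\bullet,\bullet}(B;A,A)=C(\End_{B,A})$, and therefore so does $\Br$. The two generators in Theorem \ref{KS_thm} act by $[D_1,D_2]$ and $\q\{D_1,D_2\}$. The first is the bracket of \cite{Yua24}. The second becomes the product $D_1\smallsmile D_2=(-1)^{|D_1|+1}\q\{D_1,D_2\}$ of \cite{Yua24} when the shift is undone. Statements (1) and (2) now follow from Theorem \ref{KS_thm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
In characteristic zero, the chain operad of little disks is formal \cite{Tam03}, and $G_\infty$ is cofibrant in the model category of dg operads \cite{Hin97}. By Theorem \ref{KS_thm}, there is a quasi-isomorphism $G_\infty\to\Br$ inducing the identity of the Gerstenhaber operad. Its composite with $\Br\to\Nat$ is a natural $G_\infty$ structure. This proves the conjecture.

By Theorem \ref{main_thm}(2), every natural $G_\infty$ structure is a quasi-isomorphism $G_\infty\to\Nat$. Since $G_\infty$ is cofibrant, any two of them differ by a unique homotopy class of self-equivalences of $G_\infty$, and this class induces the identity on cohomology. The homotopy classes of natural $G_\infty$ structures thus form a torsor under the group of such self-equivalences. Willwacher's computation \cite[Theorem 1.2]{Wil15} identifies this group with $\mathrm{GRT}_1(\Bbbk)$; see also \cite{DP14} for its action on morphisms $G_\infty\to\Br$.
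\end{proof}

\end{document}
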